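\documentclass[preprint,12pt]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ah}{\hat{a}}
\newcommand{\aeq}{a_{\rm eq}}
\newcommand{\Hh}{H_{100}}
\newcommand{\DM}{\mathcal{D}_{M}}
\newcommand{\DHub}{\mathcal{D}_{H}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}
\begin{frontmatter}

\title{A ruler in place of the thermometer: an acoustic sum rule for energy exchange in Einstein--Cartan cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The angle subtended by the sound horizon at last scattering is known to 0.03\%, and it does not depend on what happens to the frequencies of the photons on the way. We use it to test how a cosmology with torsion shares energy among its fluids. The ``universal'' allocation, which includes radiation, was recently found to conflict with measurements of the CMB temperature at about $4\sigma$, for one family of spin histories and one reading of the photon kinetics. We remove both restrictions. For a flat universe that is standard through recombination and has torsion as its only dark energy, we solve the background for an arbitrary spin history and obtain a sum rule: the acoustic scale fixes the total exchange. Under the universal allocation, whatever the history, 53\% of today's CMB energy must have been injected and the baryon acoustic ruler must measure $178.5\pm1.5$~Mpc. Cosmic chronometers exclude that length at $6.2\sigma$. If the ratio of torsion to Hubble rate falls into the past at least as fast as $(1+z)^{-1}$, DESI DR2 excludes the allocation at $8.8\sigma$ with no calibration; for $(1+z)^{-2}$, which covers the published model, the figure is $12\sigma$. With the photons exempt, the sum rule asks for half as much integrated torsion, $0.191\pm0.006$. The published fit, made without the CMB, supplies $0.178\pm0.013$.
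\end{abstract}

\begin{keyword}
torsion \sep Einstein--Cartan theory \sep interacting fluids \sep acoustic scale \sep baryon acoustic oscillations
\end{keyword}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Galaxies have a preferred separation, left by sound waves that stopped when the photons had cooled to about 3000~K. Its length at that moment is fixed by the physics of the plasma. Its length today depends on how much the universe has expanded since, and that is normally read from the temperature of the cosmic microwave background (CMB), $T_{0}=2.7255$~K~\cite{Fixsen}. The result is 147~Mpc. Cosmic chronometers, which make no use of the CMB, give $144\pm5$~Mpc~\cite{Favale}. Had something heated the photons on the way, the universe would have needed more expansion to cool them to $T_{0}$, and the ruler would be longer.

Cosmologies with torsion can be written so that they do heat the photons. Their field equations fix the total energy exchanged between matter and geometry~\cite{KTBI,AIJS}, but not its division among the fluids. Anagnostopoulos and Iosifidis (AI) divide it universally, radiation included, and fit the resulting model to chronometers, supernovae and baryon acoustic oscillations (BAO)~\cite{AI}. Izaurieta, Lepe and Quinzacara (ILQ) showed from the Noether identities that minimally coupled light should receive nothing, and confronted the universal allocation with measurements of $T(z)$~\cite{ILQ}. At the best fit of AI they found it disfavoured by $\Delta\chi^{2}=13$ from absorption lines and at about $4\sigma$ from clusters.

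That test has two restrictions. It concerns one parametrised spin history, and it needs to know how the injected energy is spread over frequencies. ILQ are explicit about the second. If the spectrum of the source may change with time, only their CO absorbers remain as thermometers, with $\Delta\chi^{2}\simeq3$--$4$. Their stronger argument, from the frequency dependence of the anisotropies, assumes that the exchange does not amplify or absorb the light already present. The best general bound, $\beta=(3.9^{+7.4}_{-8.2})\times10^{-3}$ for $T\propto(1+z)^{1-\beta}$~\cite{Kotani}, likewise presupposes a Planck spectrum at every epoch, which late photon production does not easily maintain~\cite{Chluba}. ILQ also leave open whether their alternative, in which dark matter takes the whole exchange, is compatible with the anisotropies.

We show that both restrictions can be dropped. The connection has a scale factor of its own, and in conformal time that scale factor evolves as in a universe with no dark energy, whatever the spin does (Proposition~\ref{prop:clock}). The acoustic angle measures conformal time. It therefore fixes one combination of the integrated torsion and the energy gained by the photons (Proposition~\ref{prop:sum}). The universal allocation supplies a second relation between the two, and nothing is left to adjust. The ruler comes out 21\% longer than the standard one.

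Several ingredients are known. A torsion vector that is a gradient can be traded for a Weyl rescaling~\cite{Obukhov,Shapiro}. For pure dust, Vicente, Jesus and Pereira expressed an arbitrary torsion through the comoving distance~\cite{VJP}, with an integration constant that they set by a prior on $\Omega_{m0}$; their Eq.~(15) is the dust limit of our Eq.~\eqref{eq:u}. The shift parameter is due to Bond, Efstathiou and Tegmark~\cite{BET}. The anisotropies have been used to limit vacuum decay into photons~\cite{Opher}, and the idea that they determine densities at a given temperature, so that $T_{0}$ trades against $H_{0}$, is developed by Ivanov, Ali-Ha\"imoud and Lesgourgues~\cite{Ivanov}. What we add is the solution with radiation and with control over arbitrary allocations, the sum rule, and the tests that follow from it.

Section~\ref{sec:background} states the equations and hypotheses, Section~\ref{sec:clock} solves them, and Section~\ref{sec:sum} derives the sum rule. Section~\ref{sec:ruler} compares it with the data, with and without an absolute calibration. Section~\ref{sec:dm} turns to dark matter as the recipient, and Section~\ref{sec:discussion} gives the limits of the result. Every number we derive is a substitution of published values into a closed formula; \ref{app:numbers} lists the inputs and the errors. The equations and parameters of AI are taken as ILQ report them.

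\section{The background}
\label{sec:background}

Set $c=1$ and $\kappa=8\pi G$. A flat Friedmann universe with total vector spin $\sigma(t)$ and no axial torsion obeys~\cite[Sec.~4]{ILQ}
\begin{equation}
3Z^{2}=\kappa\rho,\qquad
\frac{\dd(aZ)}{\dd t}=-\frac{\kappa a}{6}(\rho+3p),\qquad
Z\equiv H-\frac{\kappa\sigma}{2}.
\label{eq:field}
\end{equation}
These imply the total balance $\dot\rho+3H(\rho+p)=\tfrac{1}{2}\kappa\sigma(\rho+3p)$. The \emph{universal allocation} imposes the same law on each fluid,
\begin{equation}
\dot\rho_{i}+3H(1+w_{i})\rho_{i}=\frac{\kappa\sigma}{2}(1+3w_{i})\rho_{i}.
\label{eq:universal}
\end{equation}
The \emph{reassigned allocation} conserves radiation and baryons and gives the whole exchange to dark matter, as proposed in Refs.~\cite{ILQ,AIJS2}.

A \emph{history} is any piecewise continuous $\sigma(t)$, of either sign, for which $H>0$ and $\rho>0$. We assume three things.
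\begin{itemize}
\item[(H1)] Equations~\eqref{eq:field} hold with dust and radiation only: $\rho=\rho_{m}+\rho_{r}$ and $p=\rho_{r}/3$. Torsion is the dark energy.
\item[(H2)] The universe is standard, with $\sigma=0$, until the end of the baryon drag epoch, $t_{d}$.
\item[(H3)] Light follows the null geodesics of the metric, catalogued redshifts are $1+z=a_{0}/a$, and the photon density today is that of a blackbody at $T_{0}$, which we call $\rho_{\rm bb}$.
\end{itemize}
The model of AI, as ILQ test it, is of this kind; its $\kappa\sigma/2H$ at recombination is below $10^{-11}$. We assume nothing about the photon spectrum between $t_{d}$ and today.

It is convenient to normalise the scale factor in the past, by $a=T_{0}/T$ around recombination. Then, for $t\leq t_{d}$,
\begin{equation}
\frac{\kappa\rho}{3}=\Hh^{2}\left(\frac{\omega_{m}}{a^{3}}+\frac{\omega_{r}}{a^{4}}\right),\qquad \aeq\equiv\frac{\omega_{r}}{\omega_{m}},
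\label{eq:early}
\end{equation}
with $\Hh=100\,\mathrm{km\,s^{-1}Mpc^{-1}}$. The parameters $\omega_{m}$ and $\omega_{r}$, the scale factor $a_{*}$ at last scattering and the coordinate sound horizons $r_{*}$ and $r_{d}$ are then exactly those that a standard analysis reports. In exchange, $a_{0}$ need not equal one. If $\Gamma\equiv a^{4}\rho_{\gamma}/\rho_{\rm bb}$ is the factor by which the photons have gained energy, (H3) gives
\begin{equation}
\Gamma_{0}=a_{0}^{4},\qquad L_{d}=a_{0}\,r_{d},
\label{eq:a0}
\end{equation}
where $L_{d}$ is the physical length of the BAO ruler today.

With conformal time $\dd\eta=\dd t/a$, the acoustic angle and the two BAO observables are
\begin{equation}
\theta_{*}=\frac{r_{*}}{\eta_{0}-\eta_{*}},\qquad
\DM(z)=\frac{\eta_{0}-\eta(z)}{r_{d}},\qquad
\DHub(z)=\frac{\dd\DM}{\dd z}=\frac{1}{H L_{d}}.
\label{eq:obs}
\end{equation}
Surveys quote the last two as $D_{M}/r_{d}$ and $D_{H}/r_{d}$.

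\section{The scale factor of the connection}
\label{sec:clock}

Define the relative torsion $u$, the integrated torsion $\Phi$ and a second scale factor $\ah$ by
\begin{equation}
u=\frac{\kappa\sigma}{2H},\qquad
\Phi(t)=\int_{t_{d}}^{t}\frac{\kappa\sigma}{2}\,\dd t'=\int_{a_{d}}^{a} u\,\dd\ln a',\qquad
\ah=a\,e^{-\Phi}.
\end{equation}
Then $\dd\ln\ah/\dd t=Z$. At $t_{d}$ we have $Z=H>0$, and $Z$ cannot change sign while $\rho>0$, so $\ah$ increases. The allocation enters only through the function $\chi$ defined by
\begin{equation}
\frac{\kappa\rho_{r}}{3}=\Hh^{2}\,\frac{\omega_{r}\,e^{\chi}}{a^{2}\ah^{2}},
\label{eq:chi}
\end{equation}
which vanishes up to $t_{d}$.

\begin{proposition}[Conformal clock]
\label{prop:clock}
Assume (H1) and (H2), and let $y=\sqrt{\ah+\aeq}$. For every history and every allocation, up to the present,
\begin{equation}
\frac{\dd y}{\dd\eta}=\frac{\Hh\sqrt{\omega_{m}}}{2}\,\sqrt{1+\delta},\qquad
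|\delta|\leq\Delta\equiv\aeq\int_{a_{d}}^{\ah_{0}}\left|e^{\chi}-1\right|\frac{\dd\ah}{\ah^{2}}.
\label{eq:clock}
\end{equation}
Under the universal allocation $\Delta=0$.
\end{proposition}

\begin{proof}
Put $\mathcal{Z}=aZ=\dd\ln\ah/\dd\eta$. The first of Eqs.~\eqref{eq:field} is $\kappa a^{2}\rho=3\mathcal{Z}^{2}$, and with it the second becomes
\[
\frac{\dd\mathcal{Z}}{\dd\eta}=-\frac{\mathcal{Z}^{2}}{2}\left(1+\frac{\rho_{r}}{\rho}\right).
\]
Hence $F\equiv\ah\mathcal{Z}^{2}/(\Hh^{2}\omega_{m})$ obeys $\dd\ln F/\dd\ln\ah=-\rho_{r}/\rho$. By~\eqref{eq:chi}, $F\rho_{r}/\rho=\aeq e^{\chi}/\ah$, so $\dd F/\dd\ah=-\aeq e^{\chi}/\ah^{2}$. At $t_{d}$, Eq.~\eqref{eq:early} gives $F=1+\aeq/\ah$. Integrating,
\[
F=1+\frac{\aeq}{\ah}+\delta_{1},\qquad
\delta_{1}=\aeq\int_{a_{d}}^{\ah}\left(1-e^{\chi}\right)\frac{\dd\ah'}{\ah'^{2}}.
\]
Now $(\dd\ah/\dd\eta)^{2}=\Hh^{2}\omega_{m}\ah F=\Hh^{2}\omega_{m}(y^{2}+\ah\delta_{1})$. This is~\eqref{eq:clock} with $\delta=\ah\delta_{1}/y^{2}$, and $\ah\leq y^{2}$.

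For radiation, Eq.~\eqref{eq:universal} reads $\dd\ln(a^{4}\rho_{r})/\dd t=2\dot\Phi$. Thus $a^{2}\ah^{2}\rho_{r}$ is constant and $\chi=0$.
\end{proof}

The spin has dropped out of the leading term. Under the universal allocation, $\ah^{2}(-\dd\eta^{2}+\dd\mathbf{x}^{2})$ is exactly the matter and radiation universe of general relativity. The physical metric is that one multiplied by $e^{2\Phi}$, and the two have the same light cones. Torsion can change the redshift assigned to a given conformal time, but it cannot change $\ah(\eta)$. For other allocations the correction carries the small factor $\aeq\simeq3\times10^{-4}$; we bound it in Section~\ref{sec:dm}.

\section{The sum rule}
\label{sec:sum}

Let $\RR=\Hh\sqrt{\omega_{m}}\,r_{*}/\theta_{*}$ be the shift parameter, and define
\begin{equation}
y_{0}=\frac{\RR}{2}+\sqrt{a_{*}+\aeq},\qquad N=y_{0}^{2}-\aeq .
\label{eq:N}
\end{equation}
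Both are built from the acoustic angle and from physics before recombination.

\begin{proposition}[Acoustic sum rule]
\label{prop:sum}
Assume (H1)--(H3). If $\Delta=0$, then for every history $\ah_{0}=N$, that is,
\begin{equation}
\Phi_{0}-\frac{1}{4}\ln\Gamma_{0}=-\ln N .
\label{eq:sum}
\end{equation}
If $\Delta<1$, the same holds with $\RR$ replaced by $\RR\sqrt{1+\bar\delta}$ for some $|\bar\delta|\leq\Delta$.
\end{proposition}

\begin{proof}
Integrate~\eqref{eq:clock} from $\eta_{*}$, where $\ah=a_{*}$, to $\eta_{0}=\eta_{*}+r_{*}/\theta_{*}$. The mean of $\sqrt{1+\delta}$ over the interval lies between $\sqrt{1-\Delta}$ and $\sqrt{1+\Delta}$. Finally $\ln\ah_{0}=\ln a_{0}-\Phi_{0}$, and $a_{0}^{4}=\Gamma_{0}$ by~\eqref{eq:a0}.
\end{proof}

\begin{corollary}[Torsion from distances]
\label{cor:dist}
If $\Delta=0$ and $q\equiv\tfrac{1}{2}\Hh\sqrt{\omega_{m}}\,r_{d}$, then at every redshift
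\begin{align}
y&=y_{0}-q\,\DM(z),\qquad \ah=y^{2}-\aeq,\label{eq:y}\\
u&=1-2q\,(1+z)\,\DHub(z)\,\frac{y}{\ah},\label{eq:u}\\
\ln a_{0}&=\ell(z)+\Phi(z),\qquad \ell(z)\equiv\ln\left[(1+z)\,\ah\right].\label{eq:ell}
\end{align}
\end{corollary}

\begin{proof}
The first line integrates~\eqref{eq:clock} backwards from today. The second follows from $1-u=\dd\ln\ah/\dd\ln a=-(1+z)\,\dd\ln\ah/\dd z$. The third is $a_{0}=(1+z)\ah e^{\Phi}$.
\end{proof}

\begin{corollary}[Universal allocation]
\label{cor:univ}
Under~\eqref{eq:universal}, for every history,
\begin{equation}
\Phi_{0}=-2\ln N,\qquad a_{0}=\frac{1}{N},\qquad \Gamma_{0}=\frac{1}{N^{4}},\qquad L_{d}=\frac{r_{d}}{N}.
\label{eq:univ}
\end{equation}
The temperature defined by the photon energy density is
\begin{equation}
T(z)=T_{0}\,(1+z)\,\sqrt{N}\,e^{-\ell(z)/2}.
\label{eq:T}
\end{equation}
\end{corollary}

\begin{proof}
The photons obey $\Gamma=e^{2\Phi}$, and~\eqref{eq:sum} gives~\eqref{eq:univ}. Then $T=T_{0}\Gamma^{1/4}/a=T_{0}/\sqrt{a\ah}$, with $a=1/[N(1+z)]$.
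\end{proof}

Only the total energy of the photons was used, so the corollary holds however that energy is distributed over frequencies.

\section{The ruler}
\label{sec:ruler}

We take the early parameters from Lemos and Lewis, who extract them from Planck with the late integrated Sachs--Wolfe effect, lensing and reionisation treated empirically~\cite{LL}:
\[
\omega_{b}=0.02223\pm0.00015,\quad \omega_{c}=0.1192\pm0.0013,\quad 100\,\theta_{*}=1.04103\pm0.00026 .
\]
These come from the positions and relative heights of the peaks, with the overall amplitude free. That is why the kinetics does not matter. To first order the primary anisotropy is a function of direction times a function of frequency. A homogeneous process that does not deflect photons acts on the second factor only, whether it creates, absorbs, amplifies or redistributes them. It multiplies the map in each channel by a constant and leaves the shape of the angular spectrum alone.

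Substitution (\ref{app:numbers}) gives $\RR=1.748\pm0.006$ and
\begin{equation}
N=0.826\pm0.005,\qquad -\ln N=0.191\pm0.006 .
\label{eq:Nvalue}
\end{equation}

\subsection{With a calibration}

By Corollary~\ref{cor:univ}, the universal allocation must have supplied a fraction $1-N^{4}=0.53\pm0.01$ of the present energy of the CMB. With $r_{d}=147.46\pm0.28$~Mpc, it predicts
\begin{equation}
L_{d}=178.5\pm1.5\ \mathrm{Mpc}
\label{eq:Ld}
\end{equation}
for every history. This lies outside even the prior of AI, 110 to 170~Mpc.

Favale, G\'omez-Valent and Migliaccio calibrate the DESI distances with cosmic chronometers, together with supernovae, assuming no model of the expansion and leaving the curvature free. They find $L_{d}=144.00^{+5.38}_{-4.88}$~Mpc~\cite{Favale}. The prediction~\eqref{eq:Ld} is $6.2\sigma$ higher. Chronometers are also the calibrator of the fit of AI.

The same prediction can be stated as a Hubble constant. Supernovae and BAO measure $H_{0}L_{d}$. With $L_{d}=147.46$~Mpc, a cosmographic fit gives $H_{0}=67.19^{+0.66}_{-0.64}\,\mathrm{km\,s^{-1}Mpc^{-1}}$~\cite{DES}. With~\eqref{eq:Ld} it gives $N$ times that value, $55.5\pm0.7$. Table~\ref{tab:cal} shows the comparison. We rely on its first row, because the standard ruler passes it and so it does not depend on the Hubble tension.

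\begin{table}[t]
\centering\small
\caption{Absolute calibrations. The last two columns give the distance, in standard deviations, from the prediction with conserved photons ($L_{d}=147.5$~Mpc, $H_{0}=67.2$) and from the universal allocation with any history ($L_{d}=178.5$~Mpc, $H_{0}=55.5$). $H_{0}$ is in $\mathrm{km\,s^{-1}Mpc^{-1}}$. The rows are not combined.}
\label{tab:cal}
\begin{tabular}{@{}llcc@{}}
\toprule
Calibrator & Measurement & Conserved & Universal\\
\midrule
Chronometers~\cite{Favale} & $L_{d}=144.0^{+5.4}_{-4.9}$~Mpc & 0.6 & 6.2\\
Megamasers~\cite{Pesce} & $H_{0}=73.9\pm3.0$ & 2.2 & 6.0\\
Red giant branch~\cite{Freedman} & $H_{0}=70.39\pm1.94$ & 1.6 & 7.2\\
Cepheids~\cite{Riess} & $H_{0}=73.04\pm1.04$ & 4.7 & 14\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Without a calibration}

If torsion is a late phenomenon, angles and redshifts suffice. We say that a history \emph{fades with index} $s>0$ beyond $z_{1}$ if $u\geq0$ and $(1+z)^{s}u$ does not increase with $z$ for $z\geq z_{1}$.

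\begin{proposition}[Geometric bound on heating]
\label{prop:bound}
Assume (H1)--(H3) and $\Delta=0$. If the history fades with index $s$ beyond $z_{1}$, then for every $z\geq z_{1}$
\begin{equation}
\ell(z)\leq\frac{1}{4}\ln\Gamma_{0}\leq\ell(z)+\frac{u(z)}{s}.
\label{eq:bound}
\end{equation}
In particular, the universal allocation requires
\begin{equation}
W_{s}(z)\equiv-\ln N-\ell(z)-\frac{u(z)}{s}\leq0 .
\label{eq:W}
\end{equation}
\end{proposition}

\begin{proof}
We have $\Phi(z)\geq0$ and
\[
\Phi(z)=\int_{z}^{\infty}\frac{u(z')\,\dd z'}{1+z'}\leq u(z)\int_{z}^{\infty}\left(\frac{1+z}{1+z'}\right)^{s}\frac{\dd z'}{1+z'}=\frac{u(z)}{s}.
\]
Insert this in~\eqref{eq:ell}, and use~\eqref{eq:a0} and~\eqref{eq:univ}.
\end{proof}

By Corollary~\ref{cor:dist}, $W_{s}$ is a function of measured quantities. Table~\ref{tab:bao} evaluates it in the three most precise DESI DR2 bins above $z=0.9$~\cite{DESI}. For $s=1$ the inequality~\eqref{eq:W} fails in each bin separately, by $7.4$, $7.1$ and $6.2\sigma$. The unweighted mean of the three must also be non-positive, and it is
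\begin{equation}
\overline{W}_{1}=0.139\pm0.016,
\end{equation}
a violation of $8.8\sigma$. For $s=2$ the first bin alone gives $12\sigma$. The best fit of AI fades with index close to 3 over this range (\ref{app:poly}), so the stronger figure applies to it.

\begin{table}[t]
\centering\small
\caption{DESI DR2 distances~\cite{DESI} and the quantities derived from them. The universal allocation requires $W_{s}\leq0$ for histories that fade with index $s$. Errors include those of the CMB parameters.}
\label{tab:bao}
\begin{tabular}{@{}lccc@{}}
\toprule
$z$ & 0.934 & 1.321 & 2.330\\
\midrule
$\DM$ & $21.576\pm0.152$ & $27.601\pm0.318$ & $38.988\pm0.531$\\
$\DHub$ & $17.641\pm0.193$ & $14.176\pm0.221$ & $8.632\pm0.101$\\
correlation & $-0.416$ & $-0.434$ & $-0.431$\\
\midrule
$y$ & 0.70900 & 0.65315 & 0.54759\\
$\ell$ & $-0.029\pm0.007$ & $-0.011\pm0.011$ & $-0.002\pm0.019$\\
$u$ & $0.107\pm0.009$ & $0.065\pm0.013$ & $0.026\pm0.011$\\
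$W_{1}$ & $0.113\pm0.015$ & $0.136\pm0.019$ & $0.168\pm0.027$\\
$W_{2}$ & $0.166\pm0.013$ & $0.169\pm0.016$ & $0.181\pm0.024$\\
$T/[T_{0}(1+z)]$, Eq.~\eqref{eq:T} & $0.922\pm0.002$ & $0.914\pm0.004$ & $0.910\pm0.008$\\
\bottomrule
\end{tabular}
\end{table}

The table has a simple reading. As the torsion fades, $\ell(z)$ must approach $\tfrac{1}{4}\ln\Gamma_{0}$. The universal allocation needs that limit to be $0.19$, and the measured values approach zero.

The last row shows that the cold sky found by ILQ is not peculiar to the model they tested. Every history that reproduces the distances gives a deficit of about 8\% at $z\simeq0.9$. Their thermometer test therefore extends to all histories, under their assumptions on the spectrum.

\subsection{Why one or the other is needed}

Uncalibrated distances cannot exclude every history. Take any positive continuous $\DHub(z)$ on $0\leq z\leq2.33$ for which $\eta(2.33)>\eta_{d}$, and set $a=1/[N(1+z)]$ there. Join this $a(\eta)$ to the standard solution at $\eta_{d}$ by any continuously differentiable function with positive slope. With $\ah(\eta)$ from~\eqref{eq:clock} at $\delta=0$, define
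\[
\frac{\kappa\sigma}{2}=\frac{\dd}{\dd t}\ln\frac{a}{\ah},\qquad
\frac{\kappa\rho_{m}}{3}=\frac{\Hh^{2}\omega_{m}}{a^{2}\ah},\qquad
\frac{\kappa\rho_{r}}{3}=\frac{\Hh^{2}\omega_{r}}{a^{2}\ah^{2}}.
\]
These satisfy~\eqref{eq:field}, \eqref{eq:universal} and (H3), and reproduce $\theta_{*}$ and the chosen distances exactly. For the observed distances the construction needs $\Phi(2.33)\simeq0.19$, or $u\simeq0.03$ on average over the six e-folds after recombination. Such histories escape Proposition~\ref{prop:bound}, but they still predict the length~\eqref{eq:Ld}.

\section{Dark matter as the recipient}
\label{sec:dm}

Under the reassigned allocation $\Gamma_{0}=1$. Then $a_{0}=1$ and the ruler has its standard length. Now $\chi=-2\Phi$, so we must bound $\Delta$. Suppose the history fades with index 1 for all $z\geq0$. Then $\Phi\leq u$, so $\dd\ln\Phi/\dd\ln\ah=u/[(1-u)\Phi]\geq1$ wherever $\Phi>0$, and $\Phi\leq\Phi_{0}\ah/\ah_{0}$. Using $1-e^{-2\Phi}\leq2\Phi$,
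\begin{equation}
\Delta\leq\frac{2\Phi_{0}\,\aeq}{\ah_{0}}\ln\frac{\ah_{0}}{a_{d}},
\label{eq:Delta}
\end{equation}
which is about $10^{-3}$ for $\Phi_{0}\simeq0.2$. Its effect on $\ln N$ is a sixth of the observational error. The same bound holds for every intermediate allocation, $-2\Phi\leq\chi\leq0$.

The sum rule therefore asks the two allocations for different amounts of torsion:
\begin{equation}
\Phi_{0}=0.191\pm0.006\quad\text{(reassigned)},\qquad
\Phi_{0}=0.382\pm0.012\quad\text{(universal)}.
\label{eq:two}
\end{equation}
The two are indistinguishable in low-redshift distances~\cite{ILQ}, so one fit can be compared with both. The model of AI has $\kappa\sigma/2H_{0}=bE^{n}$, with $E=H/H_{0}$ and $b=1-\sqrt{\Omega_{m0}+\Omega_{r0}}$. Neglecting radiation at late times, its integrated torsion is (\ref{app:poly})
\begin{equation}
\Phi_{0}=-\ln(1-b)+\frac{1-3n}{1-n}\,\ln\left(1-\frac{b}{3}\right).
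\label{eq:poly}
\end{equation}
For $\Omega_{m0}=0.380\pm0.008$ and $n=-1.62\pm0.21$ this is
\begin{equation}
\Phi_{0}=0.178\pm0.013,
\end{equation}
with the two errors added linearly to cover any correlation. As a check, $e^{-\Phi_{0}/2}=0.915$, $e^{-\Phi_{0}}=0.837$ and $e^{-2\Phi_{0}}=0.701$ are the temperature, matter and radiation ratios that ILQ obtained numerically.

The fit is $11\sigma$ short of what the universal allocation needs and $0.9\sigma$ from what the reassigned one needs. ILQ point out that these parameters were obtained with an inconsistent closure of the background system~\cite[App.~D]{ILQ}. Table~\ref{tab:bao} does not use them, and it agrees: $\Gamma_{0}=1$ satisfies both sides of~\eqref{eq:bound} in all three bins, for $s=1$ and $s=2$. For $s=2$, and any allocation with negligible $\Delta$, its first bin gives $\tfrac{1}{4}\ln\Gamma_{0}\leq0.025\pm0.008$. At 95\% confidence, at most 14\% of the CMB energy was then injected, with any spectrum.

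The absolute scale is also acceptable. From $\kappa a^{2}\rho=3\mathcal{Z}^{2}$ today, $\Omega_{m0}h^{2}\simeq\omega_{m}/(Na_{0}^{2})$. At $\Omega_{m0}=0.380$ the reassigned allocation needs $h=0.673$. That is 3\% above the fitted $0.654$, comparable to the precision of the chronometers. The universal allocation needs $h=0.556$. At the level of the acoustic scale, then, the question left open by ILQ has a positive answer.

\section{Discussion}
\label{sec:discussion}

\paragraph{The sum rule} When vector torsion is the dark energy, the acoustic angle fixes $\Phi_{0}-\tfrac{1}{4}\ln\Gamma_{0}$ independently of the history. Heating the photons doubles the torsion required and lengthens the ruler by a fifth. The test isolates the allocation, because the same spin history passes it once the photons are exempt. This supports the conclusion that ILQ drew from the Noether identities, with data that involve no temperature other than today's.

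\paragraph{Hidden photons} One could relax (H3) by hiding energy outside the measured blackbody, $\rho_{\gamma0}=(1+\varepsilon)\rho_{\rm bb}$. Then $\Gamma_{0}=(1+\varepsilon)a_{0}^{4}$, and the proof of Corollary~\ref{cor:univ} gives $a_{0}=1/(N\sqrt{1+\varepsilon})$. The entire optical and infrared background amounts to $\varepsilon\simeq0.05$~\cite{Dole}. Crediting all of it to the geometry, and none to galaxies, lowers the $6.2\sigma$ to $5.4\sigma$ and the $8.8\sigma$ to $7.2\sigma$. Restoring the standard ruler would take $\varepsilon=0.47$.

\paragraph{Relation to earlier work} Marques and Martins excluded torsion proportional to $H$ as a replacement for the cosmological constant~\cite{MM}. The present result needs no ansatz after recombination. The reconstruction of Ref.~\cite{VJP} adopts the branch $Z<0$, which cannot be joined to a standard early universe; on the branch $Z>0$, Eq.~\eqref{eq:N} fixes its integration constant. In Ref.~\cite{Ivanov} the temperature $T_{0}$ is a free parameter. Here the analogous ratio $1/a_{0}$ is predicted, because the function that heats the photons also drives the acceleration.

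\paragraph{Limits} The result does not cover spatial curvature, an additional cosmological constant, axial torsion, non-metricity, torsion that is significant before recombination, or a modified redshift law. The calibrated test assumes that the calibrators work as usual. The uncalibrated test assumes fading, and we have shown that some such assumption is necessary.

We have not developed the perturbation theory of the spinning medium, and we take $\omega_{m}$ from an analysis in which non-standard effects are confined to late times. A history with torsion soon after recombination could bias that value. Since $L_{d}$ scales roughly as $\omega_{m}^{-0.7}$, the bias would have to reach about 20\%, against an error of 0.9\%, to bring the ruler within $2\sigma$ of the chronometers.

The significances are Gaussian equivalents from linear error propagation. Finally, the reassigned allocation has passed a necessary condition only. Its full CMB likelihood and its growth of structure remain to be computed.

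\appendix

\section{The polytropic history}
\label{app:poly}

Let $n<1$, $0<b<1$ and $\Omega=\rho_{r}/\rho$. From $Z=H_{0}(E-bE^{n})$ and $u=bE^{n-1}$,
\[
\dd\ln Z=\frac{1-nu}{1-u}\,\dd\ln E,\qquad \dd\ln u=(n-1)\,\dd\ln E .
\]
The proof of Proposition~\ref{prop:clock} gives $\dd\ln Z/\dd\ln a=-1-\tfrac{1}{2}(1-u)(1+\Omega)$. Therefore
\begin{equation}
\frac{\dd\ln u}{\dd\ln a}=\frac{(1-n)(1-u)\left[3-u+\Omega(1-u)\right]}{2(1-nu)}.
\label{eq:slope}
\end{equation}
The history fades with index $s$ wherever this is at least $s$. Since $\Omega\geq0$, every $n\leq0$ gives $s=1$ once $u\leq1/4$, and every $n\leq-1$ gives $s=2$ once $u\leq0.15$. At $n=-1.62$ the right-hand side is $1.3$ today, is $2.9$ at $u=0.1$ (that is, near $z=0.9$), and is larger at earlier times.

Setting $\Omega=0$ in~\eqref{eq:slope},
\[
\dd\Phi=u\,\dd\ln a=\frac{2(1-nu)\,\dd u}{(1-n)(1-u)(3-u)}
=\left[\frac{1}{1-u}-\frac{1-3n}{1-n}\,\frac{1}{3-u}\right]\dd u .
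\]
Integration from $u=0$ to $u=b$ gives~\eqref{eq:poly}. Radiation changes the integrand by a fraction of at most $\Omega/3$, a few parts in $10^{4}$ where $\Phi$ accumulates. At the best fit $b=0.3835$, $\partial\Phi_{0}/\partial b=0.77$ and $\partial\Phi_{0}/\partial n=0.040$. The errors on $\Omega_{m0}$ and $n$ thus contribute $0.005$ and $0.008$.

\section{Numerical details}
\label{app:numbers}

\paragraph{Central values} We use $\omega_{\gamma}=2.4728\times10^{-5}$, $\omega_{r}=4.182\times10^{-5}$, $1/\Hh=2997.92$~Mpc, $a_{*}=1/1091$ and $a_{d}=1/1061$~\cite{Planck}. With $\omega_{bc}=\omega_{b}+\omega_{c}$, $B=3\omega_{b}/4\omega_{\gamma}$ and $a_{e}=\omega_{r}/\omega_{bc}$, the sound horizon is~\cite{EH}
\begin{equation}
r(a)=\frac{2}{\Hh\sqrt{3B\,\omega_{bc}}}\,
\ln\frac{\sqrt{1+Ba}+\sqrt{B(a+a_{e})}}{1+\sqrt{Ba_{e}}}.
\label{eq:rs}
\end{equation}
It gives $r_{*}=144.77$~Mpc and $r_{d}=147.44$~Mpc. For the latter we adopt $147.46\pm0.28$~Mpc, the value for the same CMB analysis that is used in Ref.~\cite{DES}.

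We count a 0.06~eV neutrino as dust, so that $\omega_{m}=0.14207$. Omitting it lowers $N$ by 0.4\% and strengthens every exclusion. Then
\begin{gather*}
r_{*}/\theta_{*}=13906\ \mathrm{Mpc},\qquad \RR=1.7484,\qquad \aeq=2.944\times10^{-4},\\
y_{0}=0.90901,\qquad N=0.8260,\qquad q=9.2699\times10^{-3}.
\end{gather*}

\paragraph{CMB errors} Differentiating~\eqref{eq:rs},
\[
\delta\ln\RR\simeq0.25\,\delta\ln\omega_{m}-0.10\,\delta\ln\omega_{b}-\delta\ln\theta_{*}.
\]
Adding the three errors linearly, to cover any correlation, gives $0.0032$. Since $\delta\ln N\simeq\delta\ell\simeq1.9\,\delta\ln\RR$ and $u$ is almost unaffected, the error on $W_{s}$ is $0.0122$, common to all bins. The combination $\theta_{*}r_{d}/r_{*}$, which relates $q$ to $\RR$, is known to about 0.08\%. It contributes at most about $0.002$, which we add in quadrature. For $L_{d}$ we add the errors on $N$ and $r_{d}$ linearly.

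\paragraph{BAO errors} Let $\mu=q\,\delta\DM/y$ and $\nu=\delta\DHub/\DHub$. Up to terms of order $\aeq$,
\[
\delta\ell=-2\mu,\qquad \delta u=-(1-u)(\mu+\nu).
\]
In the three bins $\mu$ has standard deviations $0.0020$, $0.0045$ and $0.0090$, and $\nu$ has $0.0109$, $0.0156$ and $0.0117$. With the correlations of Table~\ref{tab:bao}, the errors are $0.0090$, $0.0148$ and $0.0241$ on $W_{1}$, and $0.0053$, $0.0103$ and $0.0206$ on $W_{2}$. The bins are independent, as in Ref.~\cite{DESI}. The error on $\overline{W}_{1}$ is therefore $(0.0099^{2}+0.0122^{2}+0.0018^{2})^{1/2}=0.0158$.

\end{document}
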